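# Nonsaturating interference magnetoconductivity of disordered two-dimensional systems beyond the localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity of a disordered two-dimensional system is studied theoretically in the regime where the phase-breaking length exceeds the localization length $\xi$. The low-field magnetoconductivity in this regime has been regarded as a parabola whose width is fixed by $\xi$, so that the phase-breaking time $\tau_\phi$ is replaced by a time $\tau_\phi^*$ that saturates. We show that this replacement fails at low fields. For a field-independent phase-breaking rate, the magnetoconductivity is positive and follows the law $\Delta\sigma\propto (B^2/\tau_\phi)\ln\min(\tau_\phi,1/|B|)$. We obtain the complete line shape, which retains a feature of width $\propto1/\tau_\phi$. The effect comes from nearly degenerate levels. The law is proved for a finite sample of any size and is extended to a macroscopic one by Mott's resonant-pair argument. It is confirmed on an infinite, strongly disordered lattice, for which the whole crossover from the classical to the localized regime is found in closed form with a rigorous error bound. The theory also explains why the fitted time saturates, and predicts a fitted prefactor proportional to $\sigma$.

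## I. Introduction

Two lengths govern low-temperature transport in a disordered two-dimensional (2D) electron gas. One is the localization length [1], $\xi\sim l\exp(\pi k_Fl/2)$, where $k_F$ is the Fermi momentum and $l$ is the mean free path. The other is the phase-breaking length $L_\phi=\sqrt{D\tau_\phi}$, where $D$ is the diffusion coefficient. We set $\hbar=k_B=1$.

For $L_\phi\ll\xi$, interference gives a small correction to the Drude conductivity $\sigma_0$. The zero-field conductivity and the magnetoconductivity $\Delta\sigma=\sigma(B)-\sigma(0)$ are [2]

$$
\sigma=\sigma_0+G_0\ln\frac{\tau}{\tau_\phi},\qquad \Delta\sigma=\alpha G_0\,Y(4eDB\tau_\phi). \tag{1}
$$

Here $G_0=e^2/2\pi^2$, $\tau$ is the transport time, and $Y(x)=\psi(\tfrac12+\tfrac1x)+\ln x$, which equals $x^2/24$ at small $x$. The prefactor $\alpha$ is unity in leading order. Its first correction was found in Ref. [3].

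Minkov *et al.* [4] followed the conductivity of quantum wells into the regime $L_\phi>\xi$. They found that Eq. (1) fits their data down to $\sigma\sim10^{-2}G_0$ if $\alpha$ is left free and $\tau_\phi$ is replaced by $\tau_\phi^*$, where

$$
\frac1{\tau_\phi^*}=\frac1{\tau_\phi}+\frac1{\tau_\xi},\qquad \tau_\xi=\frac{\xi^2}{D}. \tag{2}
$$

For the lowest conductivities they proposed a more natural picture, in which a localized electron is displaced by a length $L_i$ once per time $\tau_\phi$ [5]. They noted that this picture had produced no prediction for the field dependence.

Existing theory supports the saturation expressed by Eq. (2). The self-consistent theory of localization [6] cuts the interference off at $\xi$, and the fitted time was argued to saturate in Ref. [3]. In the insulator, the field is usually included through the dependence $\xi(B)$ [7], which is taken to be quadratic at $eB\xi^2\ll1$ [8]. In each description the low-field curve is a parabola with the single field scale $1/e\xi^2$.

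We should say at once what *phase breaking* means below. It is a broadening of every level by the same field-independent amount. This is the assumption that leads to Eq. (1) in the metal and to the picture of Ref. [5] in the insulator. Elastic scattering is not treated as a perturbation.

In this paper we find the low-field magnetoconductivity of this model for $L_\phi\gg\xi$. It has a logarithmic singularity that no choice of $\alpha$ and $\tau_\phi^*$ reproduces.

## II. Model

We consider electrons on orbitals located at points $\mathbf r_i$ in a sample of area $S$. Spin enters only as a factor of two. The Hamiltonian is

$$
H_{ij}(B)=H_{ij}\exp\!\left[\tfrac i2 eB\,(\mathbf r_i\times\mathbf r_j)_z\right],
$$

where $H$ is a random real symmetric matrix. Thus $H(-B)$ is the complex conjugate of $H(B)$, and the magnetic-moment matrix $M=\partial_BH|_{B=0}$ is imaginary and antisymmetric.

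Let $\eta=1/2\tau_\phi$ and $G=[H(B)-E-i\eta]^{-1}$. The Kubo–Greenwood formula with broadened levels reads [9]

$$
\sigma=\int dE\,[-f'(E)]\,\sigma(E),\qquad
\sigma(E)=\frac{2e^2\eta^2}{\pi S}\sum_{ij}(x_i-x_j)^2\langle|G_{ij}|^2\rangle . \tag{3}
$$

The brackets denote the disorder average. The Fermi function $f$ serves only to average over energy, and we hold it fixed when $\tau_\phi$ varies.

In the eigenbasis of $H(B)$, with $X$ the operator of the coordinate $x$, Eq. (3) becomes

$$
\sigma=\frac{2e^2}{\tau_\phi S}\langle\Phi\rangle,\qquad
\Phi=\sum_{a\ne b}w(E_a,E_b)\,|X_{ab}|^2\,\frac{(E_a-E_b)^2}{(E_a-E_b)^2+4\eta^2}. \tag{4}
$$

The weight is obtained by partial fractions:

$$
w=\tfrac12\operatorname{Im}(\varphi_a+\varphi_b)-\eta\operatorname{Re}\frac{\varphi_a-\varphi_b}{E_a-E_b},\qquad
\varphi_a=\frac1\pi\int\frac{-f'(E)\,dE}{E-E_a-i\eta}.
$$

We need only three of its properties. It is symmetric, its derivatives are bounded uniformly in $\eta$, and it equals $-\tfrac12[f'(E_a)+f'(E_b)]+O(\eta)$.

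As $\tau_\phi\to\infty$ at fixed $B$, Eq. (4) gives the known result

$$
\sigma\simeq 2e^2\nu\,L_i^2(B)/\tau_\phi . \tag{5}
$$

Here $\nu$ is the density of states per spin, and $L_i^2$ is the mean variance of $x$ in an eigenstate at the Fermi level. The question is how $\sigma$ behaves when $B$ and $1/\tau_\phi$ are both small.

## III. Results and discussion

To each pair of zero-field eigenstates, chosen real, we assign a half-splitting, a magnetic moment and a dipole length:

$$
s=\tfrac12|E_a-E_b|,\qquad m=|M_{ab}|,\qquad d^2=X_{ab}^2+\tfrac14(X_{aa}-X_{bb})^2 .
$$

A degeneracy of a real Hamiltonian requires two conditions [10], so the number of pairs with $s<s_*$ is proportional to $s_*^2$. This defines a positive measure $\mu$, which describes the moments at level crossings:

$$
\int g(m)\,d\mu(m)=\lim_{s_*\to0}\frac1{Ss_*^2}\Big\langle\sum_{a<b,\;s<s_*}[-f'(E_a)]\,d^2\,g(m)\Big\rangle ,\qquad A=\int m^2d\mu . \tag{6}
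$$

At a crossing, $m$ is gauge invariant. The constant $A$ is positive unless $md$ vanishes at every crossing, as it does when there are no loops and the field can be gauged away. We take $A>0$.

Our main result is the following. As $B\to0$ and $\tau_\phi\to\infty$, with $B\tau_\phi$ arbitrary,

$$
\boxed{\;\Delta\sigma=\frac{2e^2B^2}{\tau_\phi}\left\{\int d\mu(m)\,m^2\Big[2\ln(\varepsilon\tau_\phi)-\Lambda(2mB\tau_\phi)\Big]+o(1)\right\}\;} \tag{7}
$$

where

$$
\Lambda(b)=\left(1-b^{-2}\right)\ln(1+b^2)
$$

and the energy $\varepsilon$ depends on neither $B$ nor $\tau_\phi$.

The function $\Lambda$ rises monotonically from $\Lambda(0)=-1$ and approaches $\ln b^2$ at large $b$. Define $\bar m$ by $A\ln\bar m=\int m^2\ln m\,d\mu$, and put $B_0=1/(2\bar m\tau_\phi)$. Then

$$
\Delta\sigma\simeq\frac{4e^2AB^2}{\tau_\phi}\times
\begin{cases}
\ln(\varepsilon\tau_\phi)+\tfrac12, & |B|\ll B_0,\\[1mm]
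\ln\!\big(\varepsilon/2\bar m|B|\big), & |B|\gg B_0 .
\end{cases} \tag{8}
$$

Since $\Lambda(b)<\ln(1+b^2)$, the magnetoconductivity is positive for all sufficiently small $B$ and $1/\tau_\phi$.

We obtain Eq. (7) by considering four cases in turn: (i) one pair of close levels; (ii) a finite sample, for which the law is proved; (iii) a macroscopic sample; and (iv) an infinite lattice, for which an independent solution is available.

**(i) A pair of close levels.** Expand the $2\times2$ blocks of the Hamiltonian and of $X$ in Pauli matrices, and call their vector parts $\mathbf h$ and $\mathbf d$. The level splitting is $2|\mathbf h|$, and the squared dipole matrix element is $|\mathbf d\times\mathbf h|^2/h^2$. The pair therefore contributes $2wR$ to $\Phi$, where

$$
R(\mathbf d,\mathbf h)=\frac{|\mathbf d\times\mathbf h|^2}{h^2+\eta^2}.
$$

In the zero-field eigenbasis $\mathbf d=(d_1,0,d_3)$, with $d_1^2+d_3^2=d^2$. To first order in the field, $\mathbf h=\mathbf h_B\equiv(0,\pm mB,s)$. With $y=m^2B^2$, the field changes $R$ by

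$$
q=\frac{y}{s^2+y+\eta^2}\left(d_3^2+\frac{\eta^2d_1^2}{s^2+\eta^2}\right). \tag{9}
$$

This is never negative, and $q\le d^2\min(1,y/s^2)$.

The sign has a simple origin. Two real states can have different centers. The field turns them into the circulating combinations $\psi_a\pm i\psi_b$, each of which covers both centers.

Near a crossing, the orientation of the real eigenvectors in their plane is uniformly distributed, and the measure of $s$ is $2s\,ds$. Replacing $d_1^2$ and $d_3^2$ by $d^2/2$ and integrating up to a fixed cutoff $s_0$ gives

$$
\int_0^{s_0}\!2s\,ds\,\bar q
=\frac{d^2}{2}\int_0^{s_0^2}\!d(s^2)\left[\frac{y-\eta^2}{s^2+y+\eta^2}+\frac{\eta^2}{s^2+\eta^2}\right]
=\frac{d^2y}{2}\left[\ln\frac{s_0^2}{\eta^2}-\Lambda\Big(\frac{\sqrt y}{\eta}\Big)+o(1)\right]. \tag{10}
$$

This is the line shape in Eq. (7). It remains to show that all other contributions only change $\varepsilon$.

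**(ii) A finite sample.** Let the sample contain $N\ge3$ orbitals. Let $H$ have a continuously differentiable probability density $p(H)$, with bounded support, on the space of real symmetric matrices. The disorder may be weak or strong, and the amplitudes between distant orbitals may be arbitrarily small. Constants denoted by $C$ may depend on the ensemble, but not on $B$, $\eta$ or the realization.

Let $\delta_1\le\delta_2$ be the two smallest of the zero-field splittings $|E_a-E_b|$, $a<b$. We first show that

$$
|\mathcal R|\le\frac{CB^2}{\delta_1\delta_2},\qquad
\mathcal R\equiv\Phi(B)-\Phi(0)-\sum_{a<b}2w(E_a,E_b)\,q_{ab}. \tag{11}
$$

If $\delta_2\le C_1|B|$, with $C_1$ a large fixed constant, Eq. (11) holds because all its terms are bounded.

Suppose now that $\delta_2>C_1|B|$. The closest pair is at least $\delta_2$ away from every other level, and the other levels are at least $\delta_2$ away from each other. The spectral projectors on the pair and on each remaining level are then analytic and bounded in a disc of complex $B$ with radius of order $\delta_2$.

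Use the Kato transformation [11] generated by these projectors to bring $H(B)$ to block-diagonal form. This transformation has no first-order part inside the blocks, and it goes into its complex conjugate under $B\to-B$. In the new basis, odd orders in $B$ are therefore imaginary and even orders are real. Cauchy's estimates give, for the closest pair,

$$
\mathbf h=\mathbf h_B+O(B^2/\delta_2),\qquad d_2=O(B/\delta_2),\qquad d_{1,3}(B)-d_{1,3}=O(B^2/\delta_2^2).
$$

The center of the pair and the other levels move by $O(B^2/\delta_2)$. We now go through the terms of $\Phi$.

1. Consider the terms that involve a level $c$ outside the pair. After summation over the two states of the pair, they contain the pair block only through a matrix function. That function is $w(E,E_c)(E-E_c)^2/[(E-E_c)^2+4\eta^2]$, and its $j$th derivatives are $O(\delta_2^{-j})$ uniformly in $\eta$. These terms, and those with both levels outside the pair, are even in $B$ and have second derivative $O(\delta_2^{-2})$. They change by $O(B^2/\delta_2^2)$.

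2. The weight $w$ of the pair is a smooth function of its center and of $h^2$. It changes by $O(B^2/\delta_2)$.

3. The function $R$ is bounded, and $|\nabla_{\mathbf h}R|\le C/|\mathbf h|$. Since $|\mathbf h_B|\ge\delta_1/2$, replacing $\mathbf h$ by $\mathbf h_B$ costs $O(B^2/\delta_1\delta_2)$.

4. The changes of $d_1$ and $d_3$ cost $O(B^2/\delta_2^2)$. The component $d_2$ enters $R(\mathbf d,\mathbf h_B)$ through terms bounded by $d_2^2$ and by $C|d_2B|/\delta_1$. It costs $O(B^2/\delta_1\delta_2)$.

5. For every pair other than the closest one, $q_{ab}\le CB^2/\delta_2^2$.

What is left is the term $2wq$ of the closest pair. This proves Eq. (11).

Next we average. In terms of the eigenvalues and the orthogonal matrix $O$ of eigenvectors, the measure is proportional to

$$
p(H)\prod_{a<b}|E_a-E_b|\;\prod_a dE_a\;dO .
$$

The product cancels $\delta_1\delta_2$, so $\langle1/\delta_1\delta_2\rangle$ is finite. For each $H$ without degeneracy, $\mathcal R/B^2$ has a limit as $(B,\eta)\to(0,0)$. Dominated convergence then gives $\langle\mathcal R\rangle=B^2[\text{const}+o(1)]$, with the same constant for all $B\tau_\phi$.

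For each pair in the sum in Eq. (11), the measure is $s\,ds$ times a Lipschitz function of $s$. Choose $s_0$ larger than any half-splitting in the ensemble, and set $s=0$ in that function, in $w$ and in $m$. Since $q\le CB^2/s^2$ and $|\partial q/\partial y|\le C/s^2$, this changes the integrand by $O(B^2)$ uniformly in $s$. By dominated convergence, the change again contributes $B^2[\text{const}+o(1)]$. The $O(\eta)$ part of $w$ contributes $O(B^2\eta\ln\eta)$, which is $o(B^2)$.

At $s=0$, a rotation of the two eigenvectors in their plane leaves $H$ and $m$ unchanged. It rotates $(d_1,d_3)$ by twice the angle. Since $dO$ is invariant under such rotations, the replacement $d_{1,3}^2\to d^2/2$ is exact, and Eq. (10) applies.

The integral over the remaining variables is the one that defines $\mu$ in Eq. (6). Absorbing the constants into $\varepsilon$, we arrive at Eq. (7). This completes the proof for a finite sample.

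**(iii) A macroscopic sample.** The constants in the proof grow with $N$, because it counts all close levels, including those localized far apart. We must check that such levels leave $A$ and $\varepsilon$ finite in a sample much larger than $\xi$. For this we use Mott's resonant pairs [12]. This step has the standing of Mott's derivation of the ac conductivity and is not a mathematical proof.

Two states at a distance $r\gg\xi$ are coupled by an exponentially small amplitude $J$, and their detuning $2\epsilon$ is uniformly distributed. For them $d=|x|/2$ and

$$
R=\frac{x^2}{4}\,\frac{|J|^2}{\epsilon^2+|J|^2+\eta^2}.
$$

We integrate over $\epsilon$ before expanding in the field. This removes the field-induced shifts of the two levels and gives

$$
\sigma_{\rm far}=\frac{\pi e^2\nu^2}{\tau_\phi}\int d^2r\,x^2\langle F_\eta(|J|)\rangle,\qquad F_\eta(J)=\frac{J^2}{\sqrt{J^2+\eta^2}} . \tag{12}
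$$

In a weak field $J=J_0\pm imB+O(B^2)$. The real amplitude $J_0$ is a sum over tunneling paths of both signs, with mean magnitude $\bar J(r)$. The paths enclose areas of at most about $r^2$, so $m\lesssim er^2\bar J$.

The average over $J_0$ is again the integral (10), now with $s_0\sim\bar J$. The distant pairs therefore contribute

$$
A_{\rm far}=\frac\pi4\,\nu^2\int d^2r\,x^2\,\langle m^2\delta(J_0)\rangle . \tag{13}
$$

The integrand is positive and at most of order $e^2r^6\bar J(r)$, so the integral converges exponentially.

The part of Eq. (12) not contained in the line shape (10) has the same bound, with one more factor $|\ln\bar J|\propto r$. This bound is uniform in $B$ and $\eta$, and it includes the pairs with $\bar J<\eta$. Groups of levels that do not overlap contribute additively, and each further distant level in a group costs another exponentially small factor. Thus Eq. (7) carries over to the bulk.

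For $k_Fl>1$, one-parameter scaling leaves $\xi$ and $\Delta_\xi=1/\nu\xi^2$ as the only scales. Up to numerical factors, which we do not calculate,

$$
A\sim e^2\nu\xi^6,\qquad \varepsilon\sim\Delta_\xi,\qquad \bar m\sim e/\nu,\qquad
\frac{\Delta\sigma}{\sigma}\sim(eB\xi^2)^2\,\ln\min\!\Big(\Delta_\xi\tau_\phi,\frac1{e|B|\xi^2}\Big). \tag{14}
$$

**(iv) An infinite lattice.** We now take the volume to infinity first. Consider a square lattice of unit spacing. The site energies $V_r$ are independent and have a bounded Lipschitz density $\rho$, whose width is the unit of energy.

Neighboring sites are joined by two tunneling paths, as in Ref. [13]. The paths enclose an area $S_0$, and the amplitude of a bond is

$$
J=t\,e^{i\chi}\left(e^{i\theta/2}\cos\beta+e^{-i\theta/2}\sin\beta\right),\qquad
|J|^2=t^2(1+\cos\theta\sin2\beta). \tag{15}
$$

Here $\theta=eBS_0$, $\chi$ is the Peierls phase of the bond, and the angles $\beta$ are independent and uniformly distributed.

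We prove that for every $\kappa<1$ and small $t$,

$$
\sigma(E)=\frac{2\pi e^2}{\tau_\phi}\left[\rho^2(E)\,\langle F_\eta(|J|)\rangle+O(t^{2\kappa})\right]. \tag{16}
$$

The error is uniform in the field and in $0<\eta\le ct$, for any fixed $c$. All the bounds below are independent of the volume.

Put $z=E+i\eta$ and $u_r=G_{r0}/G_{00}$. The vector $u$ does not depend on $V_0$. We have $G_{00}=1/(V_0-\zeta)$, where $\zeta=z-\sum_nJ_{0n}u_n$ and $n$ runs over the neighbors of the origin. The identity $\operatorname{Im}G_{00}=\eta\sum_r|G_{r0}|^2$ gives $\operatorname{Im}\zeta=\eta\|u\|^2$. Integrating Eq. (3) over $V_0$, we find

$$
\sigma(E)=\frac{e^2}{\tau_\phi}\sum_rx^2P_r,\qquad
P_r=\Big\langle\hat\rho(\zeta)\frac{|u_r|^2}{\|u\|^2}\Big\rangle,\qquad
\hat\rho(\zeta)=\frac1\pi\operatorname{Im}\!\int\frac{\rho(V)\,dV}{V-\zeta}. \tag{17}
$$

The function $\hat\rho$ is bounded and satisfies $|\hat\rho(\zeta)-\rho(E)|\le C|\zeta-E|^\kappa$.

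We use the fractional-moment bound of Ref. [14],

$$
\langle|u_r|^\kappa\rangle\le(Ct^\kappa)^{|r|}, \tag{18}
$$

where $|r|$ is the lattice distance. To obtain it, write $u_r=-\sum_nJ_{n0}G'_{nn}u'_r$. The primes refer to the lattice without the origin, and $u'_r=G'_{rn}/G'_{nn}$ does not depend on $V_n$. Use $\int\rho\,|G'_{nn}|^\kappa dV_n\le C$ and iterate. The same bound holds when further sites are removed.

Since $|u_r|^2/\|u\|^2\le|u_r|^\kappa$, the sites with $|r|\ge2$ contribute $O(t^{2\kappa})$ to the sum in Eq. (17).

For a neighbor $n$, we may replace $\hat\rho(\zeta)$ by $\rho(E)$. By Eq. (18), the error is at most $C(\eta^\kappa+t^\kappa)t^\kappa=O(t^{2\kappa})$.

Now write $u=U^0+u_nU^n$. The vectors $U^0$ and $U^n$ are the decaying solutions of $(H-z)U=0$ outside the sites $0$ and $n$. On these two sites they take the values $(1,0)$ and $(0,1)$, respectively. Let $Z^2$ be the sum of their squared norms over all other sites. Then $Z$ does not depend on $V_n$, and

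$$
\langle Z^\kappa\rangle=O(t^\kappa),\qquad 1\le\frac{\|u\|^2}{1+|u_n|^2}\le1+Z^2 .
$$

The equation at site $n$ gives $u_n=-J'/(V_n-\zeta')$. Both $J'-J_{n0}$ and $\zeta'-z$ are $O(tZ)$ and are independent of $V_n$. With $\eta'=\operatorname{Im}\zeta'>0$,

$$
\int dV_n\,\rho(V_n)\frac{|u_n|^2}{1+|u_n|^2}
=\pi\,\hat\rho\Big(\operatorname{Re}\zeta'+i\sqrt{|J'|^2+\eta'^2}\Big)\,F_{\eta'}(|J'|). \tag{19}
$$

The function $F_\eta(J)$ does not exceed $J$ and has bounded derivatives in $J$ and $\eta$. For $Z\le1$, the integral of $\rho(V_n)|u_n|^2/\|u\|^2$ therefore differs from $\pi\rho(E)F_\eta(|J_{n0}|)$ by $O(tZ+t^{1+\kappa})$. For $Z>1$, both quantities are at most $C\min(1,tZ)$.

In either case the difference is at most $C(tZ)^\kappa+Ct^{1+\kappa}$, and its mean is $O(t^{2\kappa})$. Adding the two neighbors with $x=\pm1$ proves Eq. (16).

The average over $\beta$ gives complete elliptic integrals. Let $\lambda=2t\tau_\phi$, and let $\sigma_0=4\pi e^2\rho^2(E)t^2$ be the classical conductivity of the lattice. In the limit $t\to0$,

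$$
\frac{\sigma}{\sigma_0}=\frac{2}{\pi\lambda^2}\left[Q\,\mathbf E(k)-\frac{\mathbf K(k)}{Q}\right],\qquad
Q^2=1+\lambda^2(1+|\cos\theta|),\qquad k^2=\frac{2\lambda^2|\cos\theta|}{Q^2}. \tag{20}
$$

This formula covers all fields and the whole crossover. For $\lambda\ll1$ it gives a small interference correction,

$$
\sigma/\sigma_0\simeq1-\tfrac12\lambda^2\left(1+\tfrac12\cos^2\theta\right).
$$

For $\lambda\gg1$ and $B=0$ it gives a strong suppression, $\sigma/\sigma_0\simeq2\sqrt2/\pi\lambda$. Moreover, $F_\eta$ is concave in $|J|^2$, and $\sin2\beta$ is symmetrically distributed. The magnetoconductivity from Eq. (20) is therefore nonnegative for every $\lambda$ and $\theta$.

For $\lambda\gg1$ and $\theta\ll1$ we have $k'^2=1-k^2\simeq\theta^2/4+1/2\lambda^2$. Using $\mathbf K\simeq\ln(4/k')$ and $\mathbf E\simeq1+\tfrac12k'^2[\ln(4/k')-\tfrac12]$, we obtain

$$
\frac{\Delta\sigma}{\sigma}=\frac{\theta^2}{16}\left[\ln(32\lambda^2)-3-\Lambda\Big(\frac{\lambda\theta}{\sqrt2}\Big)+o(1)\right]. \tag{21}
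$$

Let us compare this with Eq. (7). Every crossing in this model has the same moment, $m=eS_0t/\sqrt2$, and $\langle\delta(J_0)\rangle=1/(\pi\sqrt2\,t)$. Equation (13) then gives $A=\rho^2m^2/(2\sqrt2\,t)$. With $\sigma=4\sqrt2\,e^2\rho^2t/\tau_\phi$, Eq. (7) reproduces both the line shape and the coefficient $1/16$.

The error in Eq. (16) is negligible for $\theta^2\gg t^{2\kappa-1}$. For the infinite lattice, the law is thus proved over a logarithmic range of fields that grows without bound as $t\to0$.

## IV. Analysis from other standpoints

Let us first ask whether Eq. (7) could be absorbed into the parameters of Eq. (1). Consider the field $B_1=\sqrt{B_0\,\varepsilon/2\bar m}$, which lies in the middle of the logarithmic range. By Eq. (8), $\Delta\sigma/B^2$ at $B_1$ is half its zero-field value. Yet the local exponent $d\ln\Delta\sigma/d\ln B$ at $B_1$ tends to 2 as $\tau_\phi\to\infty$.

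In Eq. (1), $Y(x)/x^2$ falls to half its initial value at a fixed $x$, where the exponent is a fixed number below 2. Hence no choice of $\alpha$ and $\tau_\phi^*$ describes the curve. The same objection applies to any theory that is analytic in $B$ on the scale $1/e\xi^2$.

The success of the fits in Ref. [4] is nevertheless easy to understand. At fixed $B$, the product $\tau_\phi\Delta\sigma$ tends to $2e^2\nu[L_i^2(B)-L_i^2(0)]$, which does not depend on $\tau_\phi$. A fit over a fixed range of fields must then return a constant $\tau_\phi^*$ and a prefactor

$$
\alpha\propto1/\tau_\phi\propto\sigma .
$$

This accounts for the saturation and gives a law for the decrease of $\alpha$, which was empirical in Ref. [4].

The true phase-breaking time remains visible at $B\sim B_0\propto1/\tau_\phi$. According to Eq. (7), the combination

$$
\tau_\phi\Delta\sigma/B^2-4e^2A\ln\tau_\phi
$$

is a function of $B\tau_\phi$ alone. Since $\tau_\phi\propto1/\sigma$ in this regime, the prediction can be tested without a separate measurement of $\tau_\phi$.

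The hopping theory gives different laws because it averages a different function of the amplitude. The average of $\ln|J|$ is linear in $|B|$ [13], while a percolation treatment gives $B^2$ [15]. Perturbation theory in $J$, which is appropriate at high frequency, allows either sign [16]. In our case the sum over detunings produces the first moment of $|J|$. The singular part of $\langle|J|^n\rangle$ scales as $|B|^{1+n}$, so $n=1$ is the marginal case in which a logarithm appears.

Logarithms of the same origin are known in the orthogonal–unitary crossover of random matrices, for example in the variance of level velocities [17]. The influence of that crossover on the polarizability of isolated grains has also been studied [18]. To our knowledge, the singularity in the bulk conductivity of an insulator and its line shape have not been obtained before.

The same argument applies to the polarizability. For it one sets $\eta=0$ in $\Phi$ and uses the weight $w=[f(E_a)-f(E_b)]/(E_b-E_a)$. The orbital correction is then $4e^2AB^2\ln(1/|B|)$ to logarithmic accuracy, which exceeds a purely quadratic term at low fields.

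Finally, the limits of the model should be kept in mind. A field dependence of $\tau_\phi$ would add its own contribution through Eq. (5). A single broadening is justified only while inelastic collisions can bridge the spacing of neighboring levels. It fails in the regimes of activated hopping and many-body localization [19]. Spin-orbit scattering is not included.

For the sample of Ref. [4] at gate voltage $-3.7$ V, the quoted parameters give $\Delta_\xi\tau_\phi\approx30$–$70$ at 1 K, so the logarithmic range is open. However, $T<\Delta_\xi$ there. We therefore do not claim that our result explains the upturn of $\tau_\phi^*$ observed below 0.8 K.

## V. Conclusion

We have found the low-field magnetoconductivity of a localized 2D system with a constant phase-breaking rate. It is positive and has a logarithmic singularity caused by level crossings. Its line shape depends on the true time $\tau_\phi$, however large $L_\phi/\xi$ becomes. The regimes are collected in Table I.

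**Table I.** Conductivity and magnetoconductivity in the different regimes.

| Regime | $\sigma(B=0)$ | $\Delta\sigma(B)$ |
|---|---|---|
| $L_\phi\ll\xi$ [2] | $\sigma_0+G_0\ln(\tau/\tau_\phi)$ | $G_0Y(4eDB\tau_\phi)$ |
| $L_\phi\sim\xi$, empirical [4] | $\sigma_0+G_0\ln(\tau/\tau_\phi^*)$ | $\alpha G_0Y(4eDB\tau_\phi^*)$ |
| $\Delta_\xi\tau_\phi\gg1$, $B\ll B_0$ | $2e^2\nu L_i^2/\tau_\phi$ | $(4e^2AB^2/\tau_\phi)\,[\ln(\varepsilon\tau_\phi)+\tfrac12]$ |
| $\Delta_\xi\tau_\phi\gg1$, $B_0\ll B\ll1/e\xi^2$ | $2e^2\nu L_i^2/\tau_\phi$ | $(4e^2AB^2/\tau_\phi)\,\ln(\varepsilon/2\bar mB)$ |

Equation (7) is proved for finite samples with smoothly distributed disorder of any strength. For the infinite strongly disordered lattice, Eq. (20) is proved and describes the whole crossover. For a bulk sample at general disorder, Eq. (7) rests in addition on the resonant-pair estimate. The numerical factors in Eq. (14), and a controlled description of $L_\phi\sim\xi$ at $k_Fl>1$, remain open.
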